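\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\Ttwo}{{\bf T}^2}
\newcommand{\Tthree}{{\bf T}^3}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill\rule{.07in}{.1in}}

\title{A short proof of the lattice symmetry breaking theorems for spiral waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the Euclidean symmetry of an excitable medium is weakly broken to that of a square lattice, a spiral wave may anchor, meander slowly, or lock onto a direction of travel. Charette and LeBlanc proved this for the center bundle equations by reducing them to normal forms covered by Hale's integral manifold theorem. We give a short, self-contained proof of both of their theorems. Each invariant torus is the intersection of the images of a thin shell under one map of the flow, and the triangle inequality shows that this intersection is an attracting graph. No invariant manifold theorem is quoted and no function space is used. Travelling waves require only one substitution and one small-divisor equation.
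\end{abstract}

\section{Introduction}

Much of the behaviour of spiral waves in planar excitable media is dictated by Euclidean symmetry. Near a rotating or travelling wave, the dynamics reduce to ordinary differential equations for the position and orientation of the wave \cite{SSW}, and imperfections of the medium enter these equations as small terms with less symmetry \cite{LW}.

Charette and LeBlanc \cite{CL} treated perturbations with the symmetry of a square lattice, and obtained two main theorems. For rotating waves, hyperbolic equilibria and limit cycles of an averaged equation give rise to periodic orbits and invariant two-tori, which inherit their stability and symmetry. For travelling waves, a simple zero of the mean angular velocity gives rise to an invariant two-torus if the direction of travel is Diophantine. In both cases the hyperbolicity disappears with the perturbation, so the usual persistence theorems do not apply directly.

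The proofs in \cite{CL} make the leading normal rate constant and then invoke Hale's theorem \cite[\S VII.2]{Ha80}, itself proved by a contraction argument for an integral equation. The reduction takes a Floquet transformation for limit cycles. For travelling waves it takes five changes of variables and four small-divisor equations. Hale's theorem also underlies the sequel \cite{KL}. The passage from a limit cycle to a torus is classical \cite{Lev,BM}, and later treatments \cite{ChL,PNC,NP} obtain normal hyperbolicity by adding a continuation argument to Fenichel's theorem \cite{Fen}. The work closest to ours in method is that of Yang \cite{Yang}, who constructs weakly hyperbolic tori from cones and the Wa\.zewski principle. His hypotheses are pointwise inequalities on the vector field, so a normal rate which changes sign must first be transformed away.

Here we look instead at the map obtained by following the flow for a long time $\tau$. This map averages the normal rate by itself, which makes the normal forms unnecessary. It also satisfies one inequality, (\ref{key}) below, which gives the graph property, uniqueness and the rate of attraction. The symmetries then hold by construction. Besides elementary facts on differential equations and Fourier series, we use only the finite-dimensional implicit function theorem and the fact that a self-map of the torus homotopic to the identity is onto.

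Several ingredients are borrowed. The combination of cones with a topological argument goes back to Conley and McGehee \cite{McG,Jones}. Inequality (\ref{key}) is a discrete, piecewise linear version of the quadratic inequalities of Smith \cite{Smith} and of inertial manifold theory \cite{Zelik}. Smoothness is deduced from limits of secants, as by Berger and Bounemoura \cite{BB}. Averages over a long but fixed time are Eckhaus's local averages \cite{SVM}. Our contribution is the short route from these ideas to the two theorems of \cite{CL}.

Section 2 recalls the equations, and section 3 states the criterion for an invariant torus. Sections 4 and 5 state the theorems on rotating and travelling waves, numbered as in \cite{CL}. The three proofs occupy appendices A, B and C.

\section{Preliminaries}

Let $R_\varphi$ be the rotation of $\mathbb{R}^2$ through the angle $\varphi$, and let $J=R_{-\pi/2}$, so that $dR_\varphi/d\varphi=-JR_\varphi$. The center bundle equations of \cite{CL} are
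\begin{equation}
\dot\Psi=R_\varphi\bigl(V+\eps F^\Psi(\Psi,\varphi,\eps)\bigr),\qquad
\dot\varphi=\omega+\eps F^\varphi(\Psi,\varphi,\eps),
\label{cb}
\end{equation}
where $(\Psi,\varphi)\in\Tthree=(\mathbb{R}/2\pi\mathbb{Z})^3$, and $V\in\mathbb{R}^2$ and $\omega\geq0$ are constants. The functions $F^\Psi$ and $F^\varphi$ are smooth and invariant under
\[
\Gamma(\Psi,\varphi)=(J\Psi,\varphi-\pi/2).
\]
Hence $\Gamma$ commutes with the flow. We write $\langle f\rangle$ for the mean of $f$ over $\Psi\in\Ttwo$.

An invariant $C^1$ torus $S$ of a flow $\Phi_t$ on $\Tthree$ is {\em hyperbolic} (normally hyperbolic, as in \cite{Fen}) if the following holds for some $\tau\neq0$, some $0<\kappa<\gamma\leq1$ and suitable norms. The derivative $D\Phi_\tau$ multiplies lengths by at most $\kappa$ in the normal bundle $T\Tthree|_S/TS$, and by at least $\gamma$ in $TS$. The torus is {\em linearly stable} if $\tau>0$ and {\em linearly unstable} if $\tau<0$.

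\section{Time-$\tau$ maps and invariant manifolds}

Let $\Phi_t$ be a smooth flow on $\Tthree$. Suppose that smooth coordinates $(\vartheta,x)$ on an open subset of $\Tthree$ identify a part of it with the shell
\[
N=(\mathbb{R}^2/\Lambda)\times[-1,1],
\]
where $\Lambda$ is a lattice. Give $\mathbb{R}^2\times\mathbb{R}$ the norm $|(\xi,\eta)|=|\xi|+|\eta|$. For a $C^1$ map $r:N\to\mathbb{R}^2\times\mathbb{R}$, let $\|r\|$ be the larger of $\sup|r|$ and $\sup|Dr|$. The following criterion is proved in Appendix A.

\begin{thm}
Suppose that for some $\tau\neq0$, $\Omega\in\mathbb{R}^2$ and $0<\lambda<1$, the map $P=\Phi_\tau$ is given on $N$ by
\begin{equation}
P(\vartheta,x)=(\vartheta+\Omega,\lambda x)+r(\vartheta,x),\qquad
\|r\|\leq\frac{1-\lambda}{4}.
\label{form}
\end{equation}
Then $S=\bigcap_{n\geq0}P^n(N)$ is the graph $x=h(\vartheta)$ of a $C^1$ function with $|h|\leq\|r\|/(1-\lambda)$ and $|\nabla h|\leq1$. It is a hyperbolic invariant torus of the flow. It attracts $N$ exponentially, in forward time if $\tau>0$ and in backward time if $\tau<0$.
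\label{thmgraph}
\end{thm}

There is no restriction on the size of $\tau$ or $\Omega$, and $\lambda$ may be arbitrarily close to $1$. All three may therefore depend on $\eps$.

\section{Perturbed rotating waves}

For $\omega>0$, the theorem of \cite{CL} concerns the system
\begin{equation}
\dot\Psi=\eps\,{\cal G}(\Psi)+\eps^2R_\varphi U(\Psi,\varphi,\eps),\qquad\dot\varphi=1,
\label{rot}
\end{equation}
which is (\ref{cb}) with $\varphi$ as time, after subtraction of the rigid rotation and first-order averaging. All we use is that ${\cal G}$ and $U$ are smooth, that ${\cal G}(J\Psi)=J{\cal G}(\Psi)$, and that $U$ is $\Gamma$-invariant. Thus $\Gamma$ again commutes with the flow. The averaged equation is
\begin{equation}
\dot\Psi={\cal G}(\Psi).
\label{av}
\end{equation}
Linear stability or instability is understood to include hyperbolicity, as the use of Hale's theorem in \cite{CL} also requires. Saddles are allowed. The next result is proved in Appendix B.

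\begin{thm}
The following hold for all sufficiently small $\eps>0$.
\begin{enumerate}
\item[(i)] A linearly stable (resp.\ unstable) equilibrium $\Psi^*$ of (\ref{av}) gives rise to linearly stable (resp.\ unstable) $2\pi$-periodic orbits
\[
\Psi=J^k\bigl(\Psi^*+\sqrt\eps\,\sigma(\varphi+k\pi/2,\eps)\bigr),\qquad k=0,1,2,3,
\]
of (\ref{rot}), with $\sigma=O(\sqrt\eps)$ uniformly. When $\Psi^*=0$,
\begin{equation}
\sigma(\varphi-\pi/2,\eps)=J\sigma(\varphi,\eps).
\label{sym1}
\end{equation}
\item[(ii)] A linearly stable (resp.\ unstable) periodic orbit $\Psi^*(t)$ of (\ref{av}), of least period $T>0$, gives rise to linearly stable (resp.\ unstable) invariant two-tori
\[
\Psi=J^k\bigl(\Psi^*(\theta+kT/4)+\sqrt\eps\,\Sigma(\theta+kT/4,\varphi+k\pi/2,\eps)\bigr),\quad k=0,1,2,3,
\]
of (\ref{rot}). Here $\theta\in\mathbb{R}/T\mathbb{Z}$, and $\Sigma$ is $C^1$ in $(\theta,\varphi)$ and uniformly $O(\sqrt\eps)$. When $\Psi^*(t-T/4)=\pm J\Psi^*(t)$,
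\begin{equation}
\Sigma(\theta-T/4,\varphi\mp\pi/2,\eps)=\pm J\Sigma(\theta,\varphi,\eps).
\label{sym2}
\end{equation}
\end{enumerate}
\label{thmrot}
\end{thm}

\noindent{\bf Interpretation}

\smallskip\noindent
In the stable case, item (i) describes a spiral anchored at a preferred center, and item (ii) a spiral whose center moves slowly along a closed curve. Identities (\ref{sym1}) and (\ref{sym2}) say that the motion keeps the quarter-turn symmetry of the averaged solution.

\section{Perturbed travelling waves}

Now let $\omega=0$ in (\ref{cb}). At $\eps=0$, every torus $\varphi=\mbox{constant}$ is invariant and carries a linear flow. The next result, proved in Appendix C, selects tori which survive.

\begin{thm}
Let $M(\varphi)=\langle F^\varphi(\cdot,\varphi,0)\rangle$, and let $\varphi^*$ satisfy $M(\varphi^*)=0$ and $\mu=M'(\varphi^*)\neq0$. Assume that $\nu=R_{\varphi^*}V$ satisfies, for some $K,s>0$,
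\begin{equation}
|k\cdot\nu|\geq K\,(|k_1|+|k_2|)^{-s-2}\qquad\mbox{for all }k\in\mathbb{Z}^2\setminus\{0\}.
\label{dio}
\end{equation}
Then, for all sufficiently small $\eps>0$, there is a hyperbolic invariant two-torus $\varphi={\cal T}(\Psi,\eps)$ of (\ref{cb}), with ${\cal T}(\cdot,\eps)=\varphi^*+O(\eps)$ in the $C^1$ norm. It is locally asymptotically stable when $\mu<0$ and unstable when $\mu>0$.
\label{thmtrav}
\end{thm}

\noindent{\bf Interpretation}

\smallskip\noindent
When $\mu<0$, the lattice locks the wave onto a direction of travel close to that of $\nu$. The proof uses (\ref{dio}) only to ensure that the components of $\nu$ are rationally independent and that the single equation
\begin{equation}
\nu\cdot\nabla Y(\Psi)=F^\varphi(\Psi,\varphi^*,0)
\label{coh}
\end{equation}
has a smooth solution. If the right-hand side is a trigonometric polynomial, the theorem therefore holds for every irrational direction, whatever the other terms of the perturbation may be.

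\appendix

\section{Proof of Theorem \ref{thmgraph}}

Put $\delta=\|r\|$, $\kappa=\lambda+\delta$ and $\gamma=1-2\delta$, so that $\kappa<\gamma\leq1$. Differences of points are taken in the cover $\mathbb{R}^2\times[-1,1]$, to which $P$ is lifted by (\ref{form}). Define
\[
L(\xi,\eta)=|\eta|-|\xi|.
\]
If $z-z'=(\xi,\eta)$, then $Pz-Pz'=(\xi_1,\eta_1)$ lies within $\delta(|\xi|+|\eta|)$ of $(\xi,\lambda\eta)$. By the triangle inequality,
\begin{equation}
L(Pz-Pz')\leq(\lambda+\delta)|\eta|-(1-\delta)|\xi|\leq\kappa\,L(z-z'),
\label{key}
\end{equation}
and also
\begin{equation}
|\xi_1|\geq\gamma|\xi|\qquad\mbox{if }|\eta|\leq|\xi|.
\label{tan}
\end{equation}

\medskip\noindent{\em The graph.}
The last coordinate of $P(\vartheta,x)$ has modulus at most $\lambda|x|+\delta$. So the compact sets $P^n(N)$ decrease, and $|x|\leq\delta/(1-\lambda)\leq1/4$ on $S$. Since $P$ is injective, $P(S)=S$. The angular part of $\vartheta\mapsto P^n(\vartheta,0)$ is homotopic to the identity, hence onto. Each segment $\{\vartheta\}\times[-1,1]$ therefore meets every $P^n(N)$, and by compactness it meets $S$. For $z,z'\in S$, (\ref{key}) gives
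\[
L(z-z')\leq\kappa^nL(P^{-n}z-P^{-n}z')\leq2\kappa^n\longrightarrow0.
\]
Thus $L(z-z')\leq0$, and $S$ is the graph of a $1$-Lipschitz function $h$.

\medskip\noindent{\em Invariance and attraction.}
For small $|t|$, the set $\Phi_t(S)$ lies in $N$ and is mapped onto itself by $P$, so it lies in $S$. Hence $S$ is invariant under the flow. Because $h$ is $1$-Lipschitz, the vertical distance from $z=(\vartheta,x)$ to $S$ is
\[
d(z)=|x-h(\vartheta)|=\max_{z'\in S}L(z-z').
\]
Taking the maximum over $z'\in S$ in (\ref{key}), we get
\begin{equation}
d(Pz)\leq\kappa\,d(z)\qquad\mbox{for all }z\in N.
\label{att}
\end{equation}
The maps $\Phi_t$ with $|t|\leq|\tau|$ are uniformly Lipschitz, so this is exponential stability for the flow, in the time direction of $\tau$.

\medskip\noindent{\em Smoothness and hyperbolicity.}
Fix $z=(\vartheta,h(\vartheta))$, and let $E$ be the linear space of vectors $v$ such that $|DP^{-n}(z)v|=O(\gamma^{-n})$ as $n\to\infty$. By (\ref{tan}), $P^{-n}$ stretches secants of $S$ by a factor of at most $2\gamma^{-n}$. So $E$ contains every limit of normalized secants of $S$ whose two endpoints tend to $z$. On the other hand, (\ref{key}) passes to derivatives, and for the vertical vector $e=(0,1)$ it gives
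\[
1=L(e)\leq\kappa^n|DP^{-n}(z)e|.
\]
Since $\kappa<\gamma$, we have $e\notin E$, so $E$ lies in a plane $\eta=\ell(\xi)$ with $\ell$ linear. As $h$ is Lipschitz and the unit sphere is compact, it follows that
\[
h(\vartheta')-h(\vartheta'')=\ell(\vartheta'-\vartheta'')+o(|\vartheta'-\vartheta''|)
\qquad\mbox{as }\vartheta',\vartheta''\to\vartheta.
\]
Thus $h$ is strictly differentiable at every point, that is, of class $C^1$. Finally, the linearizations of (\ref{att}) and (\ref{tan}) along $S$ are the normal and tangential bounds in the definition of hyperbolicity. \qed

\section{Proof of Theorem \ref{thmrot}}

In both items it suffices to treat $k=0$. The other cases are the images under $\Gamma^k$, with the parameter $\theta$ shifted by $kT/4$ in item (ii).

\medskip\noindent{\em Item (i).}
The solution of (\ref{rot}) through $(\Psi_0,0)$ has $\Psi=\Psi_0+O(\eps)$ for $0\leq t\leq2\pi$. Integrating (\ref{rot}) along it, we find that the period map is
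\[
\Psi_0\longmapsto\Psi_0+2\pi\eps B(\Psi_0,\eps),
\]
with $B$ smooth and $B(\cdot,0)={\cal G}$. By the implicit function theorem, $B(\cdot,\eps)$ has exactly one zero in a fixed neighbourhood of $\Psi^*$, and this zero is $\Psi^*+O(\eps)$. It gives a $2\pi$-periodic solution $\Psi=u(\varphi)=\Psi^*+O(\eps)$, and we put $\sigma=(u-\Psi^*)/\sqrt\eps$.

The multipliers have moduli $1+2\pi\eps\,\mathrm{Re}\,\zeta+o(\eps)$, where $\zeta$ runs over the eigenvalues of $D{\cal G}(\Psi^*)$. So the stability type is preserved. If $\Psi^*=0$, then $Ju(\varphi+\pi/2)$ is also a $2\pi$-periodic solution of size $O(\eps)$. By uniqueness it equals $u(\varphi)$, which is (\ref{sym1}).

\medskip\noindent{\em Item (ii).}
Near the cycle, use the tubular coordinates $\Psi=\Psi^*(\theta)+\rho J\dot\Psi^*(\theta)$. Let $T'=T$ if the cycle is stable and $T'=-T$ if it is unstable. The time-$T'$ map of (\ref{av}) fixes every point of the cycle, so it has the form
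\[
(\theta,\rho)\longmapsto(\theta+\rho\,b_1,\ \lambda\rho+\rho^2b_2),
\]
with $b_1$ and $b_2$ smooth in $(\theta,\rho)$. Its derivative at $(\theta,0)$ is triangular, so $\lambda$ is the non-trivial Floquet multiplier for the time $T'$. In particular, $\lambda$ is a constant in $(0,1)$.

In the slow time $\eps t$, the first equation of (\ref{rot}) is (\ref{av}) plus the term $\eps R_\varphi U$, with $\varphi=\varphi_0+t$. This term and its first derivatives in $\Psi$ and $\varphi_0$ are $O(\eps)$, uniformly in time. Apply Gronwall's inequality to the equation and to its variational equations, over the fixed slow time $T'$. For $\tau=T'/\eps$, we find that the time-$\tau$ map $P$ of (\ref{rot}) is
\[
(\theta,\varphi,\rho)\longmapsto(\theta+\rho\,b_1,\ \varphi+\tau,\ \lambda\rho+\rho^2b_2)+O(\eps),
\]
with the error measured in the $C^1$ norm. With $\rho=\sqrt\eps\,x$ and $|x|\leq1$, this reads
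\[
P(\theta,\varphi,x)=(\theta,\varphi+\tau,\lambda x)+r,\qquad\|r\|=O(\sqrt\eps).
\]
For small $\eps$, Theorem \ref{thmgraph} applies with $\vartheta=(\theta,\varphi)$. It gives an invariant torus $x=h(\theta,\varphi)=O(\sqrt\eps)$ with the stability of the cycle, and we put $\Sigma=h(\theta,\varphi)J\dot\Psi^*(\theta)$.

If $\Psi^*(t-T/4)=\pm J\Psi^*(t)$, then $\Gamma^{\pm1}$ acts by
\[
(\theta,\varphi,x)\longmapsto(\theta-T/4,\varphi\mp\pi/2,x).
\]
It preserves $N$ and commutes with $P$, so it preserves $\bigcap P^n(N)$. Hence $h(\theta-T/4,\varphi\mp\pi/2)=h(\theta,\varphi)$, which gives (\ref{sym2}). \qed

\section{Proof of Theorem \ref{thmtrav}}

The Fourier coefficients $f_k$ of $F^\varphi(\cdot,\varphi^*,0)$ decay rapidly, and $f_0=M(\varphi^*)=0$. By (\ref{dio}), the function
\[
Y(\Psi)=C+\sum_{k\neq0}\frac{f_k}{i\,k\cdot\nu}\,e^{ik\cdot\Psi}
\]
is a smooth real solution of (\ref{coh}) for every $C\in\mathbb{R}$. Put $c=|\mu|/(10|\nu|)$ and substitute
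\[
\varphi=\varphi^*+\eps\bigl(Y(\Psi)+cx\bigr).
\]
Then $c\dot x=F^\varphi-\nabla Y\cdot\dot\Psi$, so the new vector field is smooth in $(\Psi,x,\eps)$, including at $\eps=0$. By (\ref{coh}), its Taylor expansion for bounded $x$ is
\begin{equation}
\dot\Psi=\nu+\eps\,(a-cxJ\nu)+O(\eps^2),\qquad
\dot x=\eps\,(px+q/c)+O(\eps^2).
\label{exp}
\end{equation}
Here, with $F^\Psi$ and the derivatives of $F^\varphi$ evaluated at $(\Psi,\varphi^*,0)$,
\begin{gather*}
a=R_{\varphi^*}F^\Psi-YJ\nu,\qquad
p=\partial_\varphi F^\varphi+J\nu\cdot\nabla Y,\\
q=Y\partial_\varphi F^\varphi+\partial_\eps F^\varphi-a\cdot\nabla Y.
\end{gather*}
A gradient has mean zero, so $\langle p\rangle=\mu\neq0$. Since $\partial q/\partial C=p$, we may choose $C$ so that $\langle q\rangle=0$. Then
\[
w(\Psi,x)=\bigl(a-\langle a\rangle,\ (p-\mu)x+q/c\bigr)
\]
has mean zero for each $x$.

At $\eps=0$, the flow of (\ref{exp}) is the translation $(\Psi+t\nu,x)$. For fixed $\tau\neq0$, smooth dependence on $\eps$ therefore gives the time-$\tau$ map on $N=\Ttwo\times[-1,1]$ as
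\[
P(\Psi,x)=\bigl(\Psi+\tau\nu+\eps\tau\langle a\rangle,\ (1+\eps\tau\mu)x\bigr)
+\eps\tau\bigl[(-cxJ\nu,0)+w_\tau\bigr]+O(\eps^2),
\]
where the error is measured in the $C^1$ norm and
\[
w_\tau(\Psi,x)=\frac1\tau\int_0^\tau w(\Psi+t\nu,x)\,dt.
\]
Passing from $w$ to $w_\tau$ multiplies the $k$th Fourier coefficient, $k\neq0$, by $(e^{i\tau k\cdot\nu}-1)/(i\tau k\cdot\nu)$. This factor has modulus at most $1$ and tends to $0$ as $|\tau|\to\infty$. Since $w$ is smooth and affine in $x$, dominated convergence gives $\|w_\tau\|\to0$.

Fix $\tau$, independently of $\eps$, with $\tau\mu<0$ and $\|w_\tau\|\leq|\mu|/10$. By the choice of $c$, we also have $\|(-cxJ\nu,0)\|=|\mu|/10$. For small $\eps>0$, the map $P$ thus has the form (\ref{form}), with $\lambda=1-\eps|\tau\mu|$ and
\[
\|r\|\leq\frac{\eps|\tau\mu|}{5}+O(\eps^2)\leq\frac{1-\lambda}{4}.
\]
Theorem \ref{thmgraph} gives a hyperbolic invariant torus $x=h(\Psi)$, with $|h|\leq1/4$ and $|\nabla h|\leq1$. It attracts when $\tau>0$, that is when $\mu<0$, and it repels when $\mu>0$. In the original variables, it is the graph of ${\cal T}=\varphi^*+\eps(Y+ch)$. \qed

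\end{document}
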